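\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\vi}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\rs}{\rho_\star}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{On the non-uniqueness of finite energy solutions of the saturated and sublinear Schr\"odinger equations}
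\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the conservative Schr\"odinger equation $\vi u_t+\Delta u=|u|^{-(1-m)}u$ with $0\le m<1,$ which includes the saturated nonlinearity $u/|u|.$ We prove that uniqueness for the Cauchy problem in $\R^N$ fails for every such $m$ and every $N\ge1.$ The initial datum is compactly supported, of class $C^{1,1}$ and arbitrarily small in $H^2.$ The two solutions conserve the mass and satisfy the energy inequality. On a torus and for a short time, they also conserve the energy and have no zero after the initial instant. Local energy identities yield two self-similar solutions with the same initial trace, and each of them is then inserted in a solitary wave with compact support.
\end{abstract}

{\let\thefootnote\relax\footnotetext{2020 Mathematics Subject Classification: 35Q55 (35A02, 35C06, 35C08, 35R35)}}
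{\let\thefootnote\relax\footnotetext{Keywords: Schr\"odinger equation, saturated nonlinearity, non-uniqueness, local energy method, compactly supported solitons, self-similar solutions}}

\tableofcontents

\section{Introduction}

This paper is concerned with the Cauchy problem
\begin{gather}
\label{nls}
\vi u_t+\Delta u=|u|^{-(1-m)}u, \text{ in } (0,\infty)\times\Omega,\\
\label{u0}
u(0)=u_0, \text{ in } \Omega,
\end{gather}
where $0\le m<1$ and $\Omega$ is $\R^N$ or a flat torus. The equation is Hamiltonian, with the non-negative and convex energy
\[
E(u)=\frac12\int_\Omega|\nabla u|^2\dd x+\frac1{m+1}\int_\Omega|u|^{m+1}\dd x.
\]
It is a basic model for solitons with compact support. The case $m=0$ is the saturated law of nonlinear optics (see B\'egout and D\'{\i}az~\cite{BD25} and the references therein).

Global solutions of finite energy are easily obtained by compactness. Their uniqueness is a different matter, since the nonlinearity is not Lipschitz continuous at the origin. The usual Peano phenomenon does not occur: by conservation of the mass, the only solution issued from $0$ is $0,$ and the ordinary differential equation obtained by dropping the Laplacian has a unique solution for each initial value.

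Uniqueness in the energy space is classical for subcritical powers $m\ge1$ (Cazenave~\cite{Caz}). It also holds for $u\log|u|,$ by an inequality of Cazenave and Haraux~\cite{CH}. For $m<1,$ the available results concern the damped equation $\vi u_t+\Delta u+a|u|^{-(1-m)}u=0$ and rest on monotonicity. Carles and Gallo~\cite{CG} treated $a\in\vi(0,\infty).$ B\'egout and D\'{\i}az~\cite{BD22,BD23,BD24} work in the sector $\Im(a)>0,$ $2\sqrt m\,\Im(a)\ge(1-m)|\Re(a)|$ (see~\cite{BD26} for the damped Ginzburg-Landau equation). This sector contains no real number. Accordingly, the compactly supported standing waves of \cite[Theorem~1.1]{BD25} are shown to be determined by their initial value in the damped case only. To our knowledge, uniqueness for \eqref{nls} had been neither proved nor disproved for any $m<1,$ even when $N=1.$

We show that it always fails. For the saturated law, Theorem~\ref{thmmain} below contains the following statement.

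\begin{thm}
\label{thmA}
For any $N\ge1,$ there is a compactly supported $u_0\in C^{1,1}(\R^N)$ such that the problem
\[
\vi u_t+\Delta u=\frac u{|u|},\qquad u(0)=u_0,
\]
has two distinct solutions in $C([0,\infty);L^2(\R^N))\cap L^\infty((0,\infty);H^1(\R^N)\cap L^1(\R^N)).$
\end{thm}

Our starting point is the method of~\cite{BD25}, which goes back to the energy methods of Antontsev, D\'{\i}az and Shmarev~\cite{ADS}. A stationary equation with complex coefficients is tested against $u$ and $\vi u$ on a ball. The two identities are then combined into a differential inequality with respect to the radius, which replaces the maximum principle. We use this idea twice.

First, the profile of a self-similar solution to \eqref{nls} solves a stationary equation with complex coefficients, as observed in~\cite{BD14}. The imaginary part of the local identity prevents the profile from vanishing. Together with the real part and a Pohozaev-type identity, it bounds the amplitude of the initial trace from both sides. These bounds show that the amplitude is not a monotone function of the value of the profile at the origin. Hence two profiles have the same trace.

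Second, these self-similar solutions have infinite mass and must be truncated. An arbitrary truncation would create a region of small amplitude, where the flow is not under control. We use instead an exact solitary wave, whose support is compact by the argument of~\cite{BD25}. Near its free boundary, no linearization is needed: the convexity of the energy and the compactness of the support are sufficient.

Several other ingredients are borrowed. Non-uniqueness through self-similar solutions is due to Haraux and Weissler~\cite{HW} for the heat equation. The plan of truncating two self-similar solutions with a common trace is that of Jia and \v{S}ver\'ak~\cite{JS} for the Navier-Stokes equations (see also \cite{ABC,GGM}). The relative energy is used as in Dafermos~\cite{Daf}, and finitely many unstable directions are handled by a topological argument, as in C\^ote, Martel and Merle~\cite{CMM}. The non-uniqueness found by Christ~\cite{Ch} for the cubic equation is of another nature, since it concerns generalized solutions far below the energy space.

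The main results are stated in Section~\ref{secmain}. Section~\ref{secprof} presents the solitary waves and the self-similar profiles, and Section~\ref{secloc} the theorem which joins them. The corresponding proofs occupy Sections~\ref{secproofprof} and~\ref{secproofloc}. The main results are deduced in Section~\ref{secproofmain}.

Throughout the paper, $m\in[0,1)$ is fixed and
\[
\gamma=\frac2{1-m}\ge2,\qquad \nu=\frac{2\gamma+1}4,\qquad F(z)=\frac{|z|^{m+1}}{m+1},\qquad f(z)=|z|^{m-1}z.
\]
If $m>0$ then $f(0)=0,$ and if $m=0$ then $f(0)$ stands for any point of the closed unit disc. We identify $\C$ with $\R^2.$ Thus $f$ is a subgradient of $F$ and, for $z\neq0,$ $f'(z)$ is a symmetric $\R$-linear map. By separating the cases $|w|\le|z|/2$ and $|w|>|z|/2,$ one finds that $|f(z+w)-f(z)|\le C|w|^m$ and that, for $z\ne0,$
\begin{equation}
\label{elem}
|f(z+w)-f(z)|\le C|z|^{m-1}|w|,\qquad |f(z+w)-f(z)-f'(z)w|\le C|z|^{m-2}|w|^2.
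\end{equation}
We set $X=H^1(\Omega)\cap L^{m+1}(\Omega),$ $\T=\R/4\mathbb Z$ and $\langle u,v\rangle=\Re\int u\overline v,$ and $\|\cdot\|$ is the $L^2$ norm. The notation $A\simeq B$ means that $C^{-1}B\le A\le CB.$

We shall use three classical facts.
\begin{enumerate}
\item[(a)] If $h$ is smooth and real-valued and $z\mapsto h(|z|^2)z$ is globally Lipschitz continuous, then $\vi u_t+\Delta u=h(|u|^2)u$ is globally well-posed in $L^2.$ Data in $H^1$ give solutions in $C(\R;H^1)$ with constant mass and energy (\cite[Section~3.3]{Caz}).
\item[(b)] For any $r>0$ and $\xi\in L^2(\R),$ $\|e^{\vi t\partial_y^2}\xi\|_{L^2((0,1);H^{1/2}(-r,r))}\le C(r)\|\xi\|$ (Constantin and Saut~\cite{CS}).
\item[(c)] Let $O$ be a bounded and relatively open subset of $\R^d\times[t_1,t_2],$ and let $G:\overline O\to\R^d$ be continuous, with no zero on the relative boundary of $O.$ Then the Brouwer degree of $G(\cdot,t)$ on the slice of $O$ at $t$ is independent of $t$ (Leray and Schauder~\cite{LS}).
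\end{enumerate}

\section{Existence and non-uniqueness}
\label{secmain}

\begin{defi}
\label{defsol}
A \textit{weak solution} to \eqref{nls} on $[t_0,\infty)$ is a function $u\in C([t_0,\infty);L^2(\Omega))\cap L^\infty((t_0,\infty);X)$ such that $\vi u_t+\Delta u=f(u)$ in the sense of distributions. If $m=0$ then $f(u)$ denotes a saturated section in the sense of~\cite{BD25}, that is, a measurable function of modulus at most $1$ which equals $u/|u|$ where $u\neq0.$ The solution is \textit{admissible} if $E(u(t))\le E(u(t_0))$ for any $t\ge t_0.$
\end{defi}

Any weak solution has constant mass, and any $u_0\in X$ gives rise to at least one admissible solution (Lemma~\ref{lemcomp} below).

\begin{thm}[\textbf{Non-uniqueness}]
\label{thmmain}
Let $0\le m<1,$ $N\ge1$ and $\Omega=\R^N.$ There exist a radial and compactly supported $u_0\in C^{1,1}(\R^N),$ two admissible solutions $u^+$ and $u^-$ to \eqref{nls}--\eqref{u0}, and $T>0$ such that
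\begin{equation}
\label{differ}
\big\|\,|u^+(t)|-|u^-(t)|\,\big\|>0, \text{ for any } t\in(0,T].
\end{equation}
The $H^2$ norm of $u_0$ and the diameter of its support may be taken arbitrarily small.
\end{thm}

In the periodic setting, one sees that the phenomenon requires neither a loss of energy nor an ambiguity in the choice of the saturated section.

\begin{thm}[\textbf{Non-uniqueness with conserved energy}]
\label{thmper}
Let $0\le m<1,$ $N\ge1$ and $\Omega=\T^N.$ There exist $u_0\in C^{1,1}(\T^N),$ of class $C^k$ for any integer $k<\gamma,$ a time $T>0,$ and two solutions $u^\pm\in C([0,T];H^1(\T^N))$ to \eqref{nls}--\eqref{u0} which satisfy \eqref{differ}. Their mass and energy are constant on $[0,T],$ and they have no zero in $(0,T]\times\T^N.$
\end{thm}

\begin{rmk}
Some comments on the scope of these theorems are in order.
\begin{enumerate}
\item The restriction $m<1$ cannot be removed, since the equation is linear for $m=1.$ When $m$ is close to $1,$ the datum of Theorem~\ref{thmper} has as many derivatives as we wish.
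\item By homogeneity, the results hold for $\vi u_t+\Delta u+a|u|^{-(1-m)}u=0$ with any $a<0.$ This is the sign for which there are compactly supported solitons. We do not treat $a>0,$ and we do not know whether the solutions of Theorem~\ref{thmmain} conserve the energy.
\end{enumerate}
\end{rmk}

\section{Solitary waves and self-similar profiles}
\label{secprof}

The first statement is essentially known (Carlen and Loss~\cite{CL}, Balabane, Dolbeault and Ounaies~\cite{BDO}). A short proof is included for completeness.

\begin{prop}[\textbf{Soliton with compact support}]
\label{propsol}
There exist $\mu>0$ and a radial, non-negative and compactly supported $\vphi\in C^{1,1}(\R^N)$ such that $\Delta\vphi+\mu\vphi=f(\vphi)$ in $\R^N.$ It may be chosen smooth and positive on $\{|x|\le2\}.$
\end{prop}

Let $\eps\in(0,1]$ and $\sigma=\gamma-\frac{2\vi}\eps.$ The function
\begin{equation}
\label{Psi}
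\Psi(t,y)=\eps^{\frac\gamma2}\,t^{\frac\sigma2}\,W\big(y\sqrt{\eps/t}\,\big),\qquad t>0,\ y\in\R,
\end{equation}
satisfies $\vi\Psi_t+\Psi_{yy}=f(\Psi)$ if and only if
\begin{equation}
\label{prof}
\cL W:=\eps^2W''-\frac{\vi\eps}2\,sW'+\Big(1+\frac{\vi\eps\gamma}2\Big)W=f(W),\qquad s\in\R.
\end{equation}
For $\alpha\in\left[\frac12,\frac32\right],$ let $W_{\eps,\alpha}$ be the solution to \eqref{prof} with $W(0)=\alpha$ and $W'(0)=0.$

\begin{prop}[\textbf{Behavior of the profiles}]
\label{propprof}
The function $W=W_{\eps,\alpha}$ is defined on $\R,$ is smooth and even, and has no zero. The limit $c=c_\eps(\alpha)=\lim_{s\to\infty}s^{-\sigma}W(s)$ exists and is continuous with respect to $\alpha.$

Assume that $c\neq0$ and let $K\ge\gamma+1$ be an integer. There is a unique function $W_K=s^\sigma\big(c+\sum_{k=1}^Kc_ks^{-2k}\big)$ such that $\cL W_K-f(W_K)=O(s^{\gamma-2K-2})$ as $s\to\infty,$ and we have
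\begin{equation}
\label{expan}
(W-W_K)^{(k)}(s)=O(s^{k-\gamma-1}),\qquad k=0,1,2.
\end{equation}
\end{prop}

\begin{thm}[\textbf{Two profiles with the same trace}]
\label{thmtwo}
There exist $\eps\in(0,1]$ and $\frac12\le\alpha^-<1<\alpha^+\le\frac32$ such that $|c_\eps(\alpha^-)|=|c_\eps(\alpha^+)|>0.$
\end{thm}

\section{Spatial localization}
\label{secloc}

Here and in Section~\ref{secproofloc}, we are in one of the following two situations.
\begin{itemize}
\item $\Omega=\R^N,$ and $(\vphi,\mu)$ is given by Proposition~\ref{propsol}.
\item $N=1,$ $\Omega=\T$ is identified with $[-2,2],$ $\vphi\equiv1$ and $\mu=1.$
\end{itemize}
In both cases, $\supp\vphi$ has a finite measure. All functions on $\Omega$ are radial (even, if $N=1$) and are regarded as functions of
\[
y=|x|-1.
\]
On the shell $\{|y|\le\frac34\},$ the $L^2$ and $H^1$ norms with respect to $x$ and to $y$ are equivalent.

Let $W$ be the product of a constant of modulus $1$ and a profile $W_{\eps,\alpha}$ with $c_\eps(\alpha)\neq0,$ and let $\Psi$ be given by \eqref{Psi}. By Proposition~\ref{propprof}, $\Psi(t,y)\to c_0|y|^\sigma$ as $t\searrow0,$ where $|c_0|=\eps^\gamma|c_\eps(\alpha)|,$ and
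\begin{equation}
\label{Psibound}
|\Psi|\simeq(t+y^2)^{\frac\gamma2},\qquad |\partial_y^k\Psi|\le C(t+y^2)^{\frac{\gamma-k}2},\quad k=1,2.
\end{equation}
Since $\C\setminus\{0\}$ is connected, we may choose a radial function $u_0$ such that
\begin{equation}
\label{datum}
\begin{cases}
u_0=c_0|y|^\sigma \text{ for } |y|\le\frac14,\qquad u_0=\vphi \text{ for } |y|\ge\frac12,\\
u_0 \text{ is smooth and has no zero for } 0<|y|\le\frac34.
\end{cases}
\end{equation}

\begin{thm}[\textbf{Insertion of a profile in a soliton}]
\label{thmloc}
Let $u_0$ satisfy \eqref{datum}. There exist $\delta,T>0$ and an admissible solution $u$ to \eqref{nls}--\eqref{u0} such that
\begin{equation}
\label{close}
\int_{|y|<\sqrt t}\big|e^{\vi\mu t}u(t)-\Psi(t)\big|^2\dd y\le t^{2\nu+2\delta}, \text{ for any } t\in(0,T].
\end{equation}
If $\Omega=\T$ then $u$ has no zero in $(0,T]\times\T,$ and $u(t)\to u_0$ in $H^1(\T)$ as $t\searrow0.$
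\end{thm}

\section{Solitary waves and self-similar profiles: the proofs}
\label{secproofprof}

\begin{proof}[Proof of Proposition~\ref{propsol}]
Let first $m=0.$ Let $\psi$ be the radial solution to $\Delta\psi+\psi=0$ with $\psi(0)=1,$ and let $r_1$ be the first positive zero of $\psi'.$ Then $\psi(r_1)<0,$ and we take $\mu=1,$ $\vphi=1-\psi/\psi(r_1)$ for $|x|<r_1,$ and $\vphi=0$ elsewhere.

Let now $m>0.$ We minimize $E$ under the constraint $\|\vphi\|=1.$ By rearrangement, there is a minimizing sequence of non-negative, radial and non-increasing functions. They are bounded by $C|x|^{-N/(m+1)},$ which is square integrable at infinity, so that a subsequence converges in $L^2(\R^N).$ The limit $\vphi$ is a minimizer. It solves the equation with $\mu=\|\nabla\vphi\|^2+\int\vphi^{m+1}>0,$ it is of class $C^2,$ and it is smooth where it is positive.

Set $I(r)=\int_r^\infty(|\vphi'|^2+\vphi^{m+1})\tau^{N-1}\dd\tau.$ For large $r,$ we have $\mu\vphi^2\le\frac12\vphi^{m+1}$ on $\{|x|>r\}.$ Testing the equation against $\vphi$ on this set gives
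\[
\tfrac12I(r)\le r^{N-1}\vphi(r)|\vphi'(r)|\le(-I'(r))^\vartheta,\qquad \vartheta=\tfrac12+\tfrac1{m+1}>1.
\]
Hence $I^{1-1/\vartheta}$ decreases at least linearly as long as it is positive, and $\supp\vphi$ is compact.

In both cases, it remains to replace $(\vphi,\mu)$ with $(\lambda^\gamma\vphi(\cdot/\lambda),\lambda^{-2}\mu)$ for a large $\lambda.$
\end{proof}

For $W=W_{\eps,\alpha}$ and $s\ge0,$ we set
\begin{gather*}
\rho=|W|,\qquad p=\eps W',\qquad q=-\Im(\overline Wp),\qquad j(s)=\nu\int_0^s\rho^2,\\
H=\frac12|p|^2+P(\rho),\qquad\text{where}\quad P(\rho)=\frac{\rho^2}2-\frac{\rho^{m+1}}{m+1}+\frac{1-m}{2(m+1)}.
\end{gather*}
The function $P$ decreases on $(0,1),$ increases on $(1,\infty)$ and vanishes at $1.$

\begin{lem}[\textbf{Local energy identities}]
\label{lemid}
The function $W$ is global and has no zero, and
\begin{gather}
\label{idIm}
j=q+\frac s4\rho^2,\\
\label{idRe}
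\frac{\eps^2}2(\rho^2)''=|p|^2+\frac s2q-\rho^2+\rho^{m+1},\\
\label{idH}
H'=\frac\gamma2q.
\end{gather}
Uniformly with respect to $\eps$ and $\alpha,$ the functions $\rho$ and $p$ are bounded on bounded intervals, and
\begin{equation}
\label{growth}
\rho\le Cs^\gamma,\qquad |p|\le Cs^{\gamma+1},\qquad j\le Cs^{4\nu},\qquad\text{for } s\ge1.
\end{equation}
Finally, $s^{-4\nu-1}\big(H+\frac\gamma{8\nu}sj\big)$ is non-increasing on $(0,\infty).$
\end{lem}

\begin{proof}
We argue on the maximal interval $[0,s_1)$ on which $W\neq0.$ Multiplication of \eqref{prof} by $\overline W$ gives
\[
\eps(\overline Wp)'=|p|^2+\frac{\vi s}2\overline Wp-\Big(1+\frac{\vi\eps\gamma}2\Big)\rho^2+\rho^{m+1},\qquad\text{where}\quad \overline Wp=\frac\eps2(\rho^2)'-\vi q.
\]
The real part is \eqref{idRe}, and the imaginary part integrated over $(0,s)$ is \eqref{idIm}. Multiplication by $\overline{W'}$ gives \eqref{idH}.

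Since $|q|\le\rho|p|\le C(1+H),$ the function $H$ is bounded on bounded intervals, uniformly in $\eps$ and $\alpha.$ Moreover, $j$ is positive and increasing for $s>0,$ and $j\le\rho|p|+\frac s4\rho^2.$ So $\rho$ cannot approach $0$ at a finite point, and $s_1=\infty.$

Let $G=H+\frac\gamma{8\nu}sj.$ By \eqref{idIm} and \eqref{idH},
\[
G'=\frac{\gamma(4\nu+1)}{8\nu}j\le\frac{4\nu+1}sG.
\]
This proves the monotonicity, and shows that $H\le Cs^{4\nu+1}$ and $j\le Cs^{4\nu}$ for $s\ge1.$ We also have $\frac s4\rho^2\le j+\rho|p|\le j+\frac s8\rho^2+\frac2s|p|^2.$ As $4\nu=2\gamma+1,$ we obtain \eqref{growth}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propprof}]
Here the constants may depend on $\eps.$ The linear equation $\cL Y=0$ reduces to Weber's equation. It has two solutions such that, as $s\to\infty,$
\[
Y_1=s^\sigma(1+O(s^{-2})),\quad Y_1'=O(s^{\gamma-1}),\qquad Y_2\sim e^{\frac{\vi s^2}{4\eps}}s^{-\sigma-1},\quad Y_2'=O(s^{-\gamma})
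\]
(Olver~\cite[Chapter~7]{Olv}). Their Wronskian is a non-zero multiple of $e^{\vi s^2/(4\eps)}.$ By variation of constants, any $Z\in C^2([1,\infty))$ satisfies
\begin{equation}
\label{varc}
Z=a_1Y_1+a_2Y_2,\quad Z'=a_1Y_1'+a_2Y_2',\quad |a_1'|\le Cs^{-\gamma-1}|\cL Z|,\quad |a_2'|\le Cs^\gamma|\cL Z|.
\end{equation}
We take $Z=W.$ By \eqref{growth}, $|\cL W|\le Cs^{\gamma-2}.$ Hence $a_1=c+O(s^{-2})$ and $a_2=O(s^{2\gamma-1}),$ uniformly in $\alpha.$ It follows that $c$ is continuous with respect to $\alpha,$ and that $W=cs^\sigma+O(s^{\gamma-2}).$

Assume that $c\neq0.$ We have
\[
\cL s^{\sigma-2k}=\vi\eps ks^{\sigma-2k}+\eps^2(\sigma-2k)(\sigma-2k-1)s^{\sigma-2k-2},\qquad f(s^\sigma z)=s^{\sigma-2}f(z).
\]
So $c_1,\ldots,c_K$ are uniquely determined by induction. Let $Z=W-W_K,$ and suppose that $Z=O(s^\tau)$ with $-\gamma-1\le\tau\le\gamma-2.$ This is true for $\tau=\gamma-2.$ By \eqref{elem}, $\cL Z=O(s^{\tau-2}).$ Then \eqref{varc} gives $a_2=O(1+s^{\tau+\gamma}).$ It follows that $a_1Y_1=o(s^\gamma),$ so that $a_1\to0$ and $a_1=O(s^{\tau-\gamma-2}).$ We may therefore replace $\tau$ with $\max\{\tau-1,-\gamma-1\}.$ After finitely many steps, $\tau=-\gamma-1,$ $a_1=O(s^{-2\gamma-3})$ and $a_2=O(1).$ This gives \eqref{expan} for $k=0,1,$ and the case $k=2$ follows from $\cL Z=O(s^{-\gamma-3}).$
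\end{proof}

\begin{lem}[\textbf{Bounds on the trace}]
\label{lemtrace}
There exists $C=C(m)$ such that, for any $S\ge1,$
\begin{equation}
\label{trace}
\frac{j(S)}{(8+S^2)^{2\nu}}-C\eps\le\frac{|c_\eps(\alpha)|^2}4\le\frac{j(S)}{S^{4\nu}}+\frac{8\nu}\gamma\,\frac{H(S)}{S^{4\nu+1}}.
\end{equation}
\end{lem}

\begin{proof}
By the definition of $j,$ $s^{-4\nu}j(s)\to\frac14|c_\eps(\alpha)|^2$ as $s\to\infty.$ The upper bound then comes from the monotonicity in Lemma~\ref{lemid}. By \eqref{idIm} and \eqref{idRe},
\[
\frac{\eps^2}2(\rho^2)''\ge\frac s2j-\Big(1+\frac{s^2}8\Big)\rho^2.
\]
Since $j'=\nu\rho^2,$ this may be written as
\[
\big((8+s^2)^{-2\nu}j\big)'\ge-4\nu\eps^2(8+s^2)^{-2\nu-1}(\rho^2)''.
\]
We integrate over $(S,\infty),$ by parts in the right-hand side, and use $\eps|(\rho^2)'|\le2\rho|p|\le Cs^{4\nu}.$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmtwo}]
As $\eps\searrow0,$ the modulus $\rho$ oscillates rapidly around a moving equilibrium, except if $\alpha=1.$ We show that these oscillations increase $|c_\eps(\alpha)|,$ on whichever side of $1$ they start.

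\smallskip\noindent
\textbf{Step 1. The equation of the modulus.}
Let $\omega=1+\frac{s^2}{16}$ and
\[
Q(\rho;s,j)=\frac1{2\rho^2}\Big(j-\frac s4\rho^2\Big)^2+P(\rho),\qquad\text{so that}\quad Q_\rho=\omega\rho-\frac{j^2}{\rho^3}-\rho^m.
\]
Since $|p|^2=\eps^2(\rho')^2+q^2\rho^{-2},$ we infer from \eqref{idIm} and \eqref{idRe} that
\begin{equation}
\label{modulus}
H=\frac{\eps^2}2(\rho')^2+Q,\qquad \eps^2\rho''=-Q_\rho.
\end{equation}
The function $\rho\mapsto Q_\rho/\rho$ is increasing, with a positive derivative. It has a unique zero $\rs=\rs(s,j),$ which is smooth in $(s,j)$ and at which $Q$ attains its minimum $Q_\star(s,j).$ With $k=j/\rs^2$ and $B=\rs^{m-1},$ we have $k^2+B=\omega.$ In particular, $\rs^2\le C(1+|j|),$ $\rs(s,\frac s4)=1,$ and
\begin{equation}
\label{above}
j\ge\frac s4\ge0\quad\Longrightarrow\quad \rs\ge1,\quad k\ge\frac s4,\quad \partial_j(\rs^2)=\frac k{k^2+\frac{1-m}4B}\ge\frac{4s}{16+s^2}.
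\end{equation}
Let $e=H-Q_\star(s,j)\ge0.$ We have $\partial_jQ_\star=k-\frac s4$ and $\partial_sQ_\star=\frac s{16}\rs^2-\frac j4.$ Hence \eqref{idIm} and \eqref{idH} yield
\begin{equation}
\label{eprime}
e'=-\Big(k-\frac s{16\nu}\Big)\big(j'-\nu\rs^2\big),\qquad e(0)=P(\alpha).
\end{equation}
Set $x=\rho/\rs.$ Then $Q_\rho=\rs\big(k^2(x-x^{-3})+B(x-x^m)\big),$ and an integration gives
\begin{equation}
\label{ecoer}
e\ge Q-Q_\star\ge\rs^{m+1}P(x).
\end{equation}
Let $b=\frac{1-m}2.$ By Taylor's formula, there is $\eta=\eta(m)\in(0,\frac12)$ such that both $\frac12(x-x^{-3})$ and $\gamma(x-x^m)$ are at most $x^2-1-b(x-1)^2$ for $|x-1|\le\eta.$ Let $e_0=\min\{P(1-\eta),P(1+\eta)\}.$ With \eqref{ecoer}, we obtain
\begin{equation}
\label{pointwise}
e<e_0\rs^{m+1}\quad\Longrightarrow\quad \rho^2-\rs^2\ge\lambda Q_\rho+b(\rho-\rs)^2,
\end{equation}
where $\lambda=\rs(2k^2+B/\gamma)^{-1}$ is a continuous function of $(s,j).$

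Finally, let $J$ be the global solution to $J'=\nu\rs(s,J)^2$ with $J(0)=0.$ Since $\nu>\frac14,$ we have $J\ge\frac s4.$

\smallskip\noindent
\textbf{Step 2. The limit $\eps\searrow0$.}
Let $\alpha$ satisfy $P(\alpha)<e_0.$ We now write the dependence on $\eps$ as an index. By Lemma~\ref{lemid}, $j_\eps$ and $H_\eps$ are Lipschitz continuous on bounded intervals, uniformly in $\eps.$ Any sequence $\eps\searrow0$ thus has a subsequence along which $j_\eps\to j$ and $H_\eps\to H,$ locally uniformly on $[0,\infty),$ and $(\rho_\eps-\rs(s,j_\eps))^2\to\Sigma\ge0,$ locally weakly$\star$ in $L^\infty.$ Define $\rs,$ $k$ and $e$ from $(j,H).$ Then \eqref{eprime} holds almost everywhere.

Let $[0,s_1)$ be the maximal interval on which $e<e_0\rs^{m+1}.$ On its compact subintervals and for small $\eps,$ the function $\rho_\eps$ is bounded from below and \eqref{pointwise} applies. There, $Q_\rho=-\eps^2\rho_\eps''$ is bounded and tends to $0$ in the sense of distributions, hence weakly$\star$ in $L^\infty.$ Passing to the limit in \eqref{pointwise}, we get
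\begin{equation}
\label{jprime}
j'\ge\nu\rs(s,j)^2+\nu b\Sigma, \text{ almost everywhere in } (0,s_1).
\end{equation}
By comparison, $j\ge J\ge\frac s4$ on $[0,s_1).$ By \eqref{above} and \eqref{eprime}, $\rs\ge1$ and $e$ is non-increasing on this interval. So $e\le P(\alpha)<e_0,$ and this implies that $s_1=\infty.$

\smallskip\noindent
\textbf{Step 3. The case $\alpha=1$.}
Here $e\equiv0.$ By \eqref{ecoer}, $\rho_\eps\to\rs$ locally uniformly, so that $j=J$ and $H=Q_\star(s,J).$ By \eqref{above}, $(k-\frac s4)^2\le k^2-\frac{s^2}{16}\le1$ and $P(\rs)\le\frac12\rs^2.$ Hence $H\le\rs^2\le4J/s.$ It follows from \eqref{trace} that, for any $S\ge1,$
\begin{equation}
\label{upper}
\limsup_{\eps}\tfrac14|c_\eps(1)|^2\le J(S)S^{-4\nu}(1+CS^{-2}).
\end{equation}
We also have $J(S)\le CS^{4\nu},$ by \eqref{growth}.

\smallskip\noindent
\textbf{Step 4. The case $\alpha\neq1$.}
Suppose that $\Sigma=0$ on $(0,1).$ Then $Q_\rho$ and $Q-Q_\star$ tend to $0$ in $L^2(0,1).$ By \eqref{modulus},
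\[
\eps^2(\rho_\eps')^2=\frac{\eps^2}2(\rho_\eps^2)''+\rho_\eps Q_\rho\longrightarrow0
\]
in the sense of distributions on $(0,1).$ So $e=0$ on $(0,1),$ which contradicts $e(0)=P(\alpha)>0.$

Let $d=j-J\ge0.$ By \eqref{above} and \eqref{jprime},
\[
d'\ge\frac{4\nu s}{16+s^2}\,d+\nu b\Sigma.
\]
Hence $d(1)>0$ and $(16+s^2)^{-2\nu}d$ is non-decreasing. By \eqref{trace}, we have for any $S\ge1,$
\begin{equation}
\label{lower}
\liminf_{\eps}\tfrac14|c_\eps(\alpha)|^2\ge J(S)(8+S^2)^{-2\nu}+17^{-2\nu}d(1).
\end{equation}

\smallskip\noindent
\textbf{Step 5. Conclusion.}
Fix $\alpha_1<1<\alpha_2$ with $P(\alpha_1),P(\alpha_2)<e_0,$ and a sequence $\eps\searrow0$ along which Step~2 applies to $\alpha_1,$ $1$ and $\alpha_2.$ Taking $S$ large in \eqref{upper} and \eqref{lower}, we find $\eps$ such that
\[
|c_\eps(1)|<\min\{|c_\eps(\alpha_1)|,|c_\eps(\alpha_2)|\}.
\]
By continuity, any value strictly between these two numbers is attained by $|c_\eps|$ in $(\alpha_1,1)$ and in $(1,\alpha_2).$
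\end{proof}

\section{Spatial localization: the proofs}
\label{secproofloc}

For $\beta>0,$ set
\[
f_\beta(z)=(|z|^2+\beta^2)^{\frac{m-1}2}z,\qquad F_\beta(z)=\frac{(|z|^2+\beta^2)^{\frac{m+1}2}-\beta^{m+1}}{m+1}.
\]
Fact (a) applies to $f_\beta,$ and we have $|f_\beta(z)|\le|z|^m$ and $0\le F_\beta\le F.$

\begin{lem}[\textbf{Compactness}]
\label{lemcomp}
Any weak solution has constant mass. Let $\beta_n\ge0$ tend to $0.$ Let $u_n$ be an $H^1$ solution to $\vi u_t+\Delta u=f_{\beta_n}(u)$ if $\beta_n>0,$ and an admissible solution to \eqref{nls} if $\beta_n=0.$ If $u_n(0)\to u_0$ in $X,$ then a subsequence converges in $C([0,T];L^2_{\mathrm{loc}}),$ for any $T>0,$ to an admissible solution to \eqref{nls}--\eqref{u0}.
\end{lem}

\begin{proof}
Let $u\in L^\infty(H^1)$ solve the equation, and let $\eta$ be a smooth, real-valued and compactly supported function of $x.$ Then $\eta u_t\in L^\infty(H^{-1}),$ and
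\[
\frac{\mathrm d}{\mathrm dt}\|\eta u\|^2=4\,\Im\int\eta\overline u\,\nabla\eta\cdot\nabla u.
\]
Letting $\eta\to1$ with $\|\nabla\eta\|_{L^\infty}\to0,$ we see that the mass is constant.

The sequence $(u_n)$ is bounded in $L^\infty(H^1),$ and its time derivative is bounded in $L^\infty(H^{-1}_{\mathrm{loc}}).$ By Ascoli's theorem, a subsequence converges as stated, and almost everywhere, to some $u.$ The nonlinear terms converge weakly in $L^2_{\mathrm{loc}},$ and almost everywhere on $\{u\neq0\}.$ If $m>0,$ they converge almost everywhere. So their limit is $f(u),$ in the sense of Definition~\ref{defsol}. Weak lower semicontinuity, Fatou's lemma and $F_\beta\le F$ give $E(u(t))\le E(u_0).$ Finally, $u$ is weakly continuous in $L^2$ with a constant norm, hence continuous.
\end{proof}

From now on, we work with $v=e^{\vi\mu t}u,$ which has the same mass and energy as $u$ and satisfies
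\begin{equation}
\label{gauge}
\cR(v):=\vi v_t+\Delta v+\mu v-f(v)=0.
\end{equation}
The soliton $\vphi$ is a stationary solution to \eqref{gauge}. We set
\[
\theta=\frac1{4(\gamma+1)},\qquad \Lambda=t^{-\theta},\qquad \ell=\Lambda\sqrt t.
\]

\begin{lem}[\textbf{Approximate solution}]
\label{lemapp}
There exist $T_1\in(0,1]$ and a radial function $V$ on $(0,T_1]\times\Omega$ with the following properties. It is equal to $\Psi$ for $|y|\le\ell$ and to $\vphi$ for $|y|\ge\frac12,$ and $V(t)\to u_0$ in $X$ as $t\searrow0.$ For $|y|\le\frac34,$ it is smooth and
\begin{equation}
\label{Vbound}
|V|\simeq(t+y^2)^{\frac\gamma2},\qquad |V_t|\le Ct^{-1}|V|.
\end{equation}
The error $R=\cR(V)$ is supported in $\{|y|\le\frac12\}$ and satisfies
\begin{equation}
\label{Rbound}
\|R(t)\|+\sqrt t\,\|\nabla R(t)\|\le Ct^{\nu-1+\theta}.
\end{equation}
\end{lem}

\begin{proof}
Fix an integer $K\ge\gamma+1.$ For $0<|y|\le\frac34,$ let $\Theta=\sum_{k=0}^Kt^kp_k,$ where $p_0=u_0$ and $p_1,\ldots,p_K$ are determined successively by $\cR(\Theta)=O(t^K).$ For $|y|\ge\frac12,$ we find $\Theta=\vphi,$ and we extend $\Theta$ by $\vphi.$

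For $0<|y|\le\frac14,$ write $\Theta=|y|^\sigma A(\tau,y)$ with $\tau=t/y^2.$ Setting $D=\sigma+y\partial_y-2\tau\partial_\tau,$ we have
\[
\cR(\Theta)=|y|^{\sigma-2}\Big(\vi A_\tau+D(D-1)A+\frac{(N-1)y}{1+y}DA+\mu y^2A-f(A)\Big),\qquad A(0,y)=c_0.
\]
By induction, the coefficients of the polynomial $A(\cdot,y)$ are smooth on $[-\frac14,\frac14],$ and the expression in parentheses is $\tau^K$ times a function which is smooth for small $\tau.$ Therefore, for $|y|\ge\ell$ and small $t,$
\begin{equation}
\label{outer}
|\cR(\Theta)|+|y|\,|\partial_y\cR(\Theta)|\le C|y|^{\gamma-2}(t/y^2)^K.
\end{equation}
Moreover, $\Theta^0=|y|^\sigma A(\tau,0)$ is the expansion of order $K$ for the equation $\vi v_t+v_{yy}=f(v).$ By uniqueness of the coefficients, it is obtained by replacing $W$ with $W_K$ in \eqref{Psi}, for $y>0,$ and it is even.

Let $Z=\Psi-\Theta.$ For $\ell\le|y|\le2\ell$ and $k=0,1,2,$ we estimate $\Psi-\Theta^0$ by \eqref{expan}, and we have $|\partial_y^k(\Theta-\Theta^0)|\le C\ell^{\gamma+1-k}.$ Since $\sqrt t=\Lambda^{-2(\gamma+1)},$ we get
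\begin{equation}
\label{Zbound}
|\partial_y^kZ|\le Ct^{\frac{\gamma-k}2}\Lambda^{k-\gamma-1}.
\end{equation}
Let $\chi=\chi_0(y/\ell),$ where $\chi_0$ is smooth, $0\le\chi_0\le1,$ $\chi_0=1$ on $[-1,1]$ and $\supp\chi_0\subset[-2,2].$ We set $V=\chi\Psi+(1-\chi)\Theta.$ For small $t,$ \eqref{Vbound} follows from \eqref{Psibound}, \eqref{Zbound}, the equation of $\Psi$ and the form of $\Theta.$ The convergence to $u_0$ holds because $V$ has a bounded gradient for $|y|\le2\ell,$ while $|\Theta-u_0|+|\partial_y(\Theta-u_0)|\le C\Lambda^{-2}$ for $|y|\ge\ell.$

We have $R=R_1+R_2+R_3,$ where
\begin{gather*}
R_1=\chi\Big(\frac{N-1}{1+y}\Psi_y+\mu\Psi\Big),\qquad R_2=(1-\chi)\cR(\Theta),\\
R_3=(\vi\chi_t+\Delta\chi)Z+2\chi_yZ_y+\chi f(\Psi)+(1-\chi)f(\Theta)-f(V).
\end{gather*}
By \eqref{Psibound} and \eqref{outer},
\begin{gather*}
\|R_1\|+\ell\|\nabla R_1\|\le C\ell^{\gamma-\frac12}=Ct^{\nu-1}\Lambda^{-\gamma-\frac52},\\
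\|R_2\|+\ell\|\nabla R_2\|\le C\ell^{\gamma-\frac32}\Lambda^{-2K}=Ct^{\nu-1}\Lambda^{\gamma-\frac32-2K}.
\end{gather*}
The term $R_3$ is supported in $\{\ell\le|y|\le2\ell\}.$ There, on the segment joining $\Theta$ to $\Psi,$ we have $|f'|\le C\ell^{-2}$ and $|f''|\le C\ell^{-2-\gamma}.$ Also, $|\chi_t|\le C/t$ and $|\Theta_y|\le C\ell^{\gamma-1}.$ It follows that
\[
|R_3|\le C\Big(\frac{|Z|}t+\frac{|Z_y|}\ell\Big),\qquad
|\partial_yR_3|\le C\Big(\frac{|Z|}{t\ell}+\frac{|Z_y|}t+\frac{|Z_{yy}|}\ell\Big).
\]
By \eqref{Zbound}, $\|R_3\|+\sqrt t\,\|\nabla R_3\|\le Ct^{\nu-1}\Lambda^{\frac12-\gamma}.$ In these three estimates, the exponent of $\Lambda$ is less than $-1.$ Hence \eqref{Rbound}.
\end{proof}

Let $\cS(t,s),$ for $t,s>0,$ be the $\R$-linear propagator on $L^2(\R)$ of
\begin{equation}
\label{lin}
z_t=\vi z_{yy}-\vi f'(\Psi)z.
\end{equation}
By \eqref{Psibound}, $|f'(\Psi)|\le C(t+y^2)^{-1},$ so that $\|\cS(t,s)\|\le C$ for $\frac12\le\frac ts\le2.$ We define the unitary operators
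\[
(D_t\xi)(y)=t^{-\frac14-\frac\vi\eps}\,\xi(y/\sqrt t).
\]
Since $\Psi(\lambda t)=\lambda^\nu D_\lambda\Psi(t),$ we have $\cS(\lambda t,\lambda s)=D_\lambda\cS(t,s)D_\lambda^{-1}.$ Setting $\cT=D_2^{-1}\cS(2,1),$ we obtain
\begin{equation}
\label{dyadic}
\cS(2^k,2^l)=D_2^k\,\cT^{k-l}D_2^{-l},\qquad k,l\in\mathbb Z.
\end{equation}

\begin{lem}[\textbf{Dichotomy}]
\label{lemdic}
There exist $\delta\in(0,\frac\theta2),$ $M\ge1$ and a projection $\Pi$ of finite rank which commutes with $\cT,$ with the following property. Setting $\kappa=\nu+\delta$ and $\Pi(t)=\cS(t,1)\Pi\cS(1,t),$ we have
\begin{equation}
\label{dicho}
\|\cS(t,s)(1-\Pi(s))\|\le M\Big(\frac ts\Big)^\kappa \text{ if } s\le t,\qquad
\|\cS(t,s)\Pi(s)\|\le M\Big(\frac ts\Big)^\kappa \text{ if } t\le s.
\end{equation}
\end{lem}

\begin{proof}
By (b), Duhamel's formula and Minkowski's inequality, $\xi\mapsto\cS(\cdot,1)\xi$ is bounded from $L^2(\R)$ to $L^2((1,2);H^{1/2}(-r,r)),$ for any $r>0.$ By \eqref{lin} and the Aubin-Lions lemma, it is compact with values in $L^2((1,2)\times(-r,r)).$ As $f'(\Psi)$ tends to $0$ when $|y|\to\infty,$ Duhamel's formula shows that $\cS(2,1)-e^{\vi\partial_y^2}$ is compact.

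So the complexification of $\cT$ is the sum of a unitary operator and a compact one. Its spectrum in $\{|\lambda|>1\}$ consists of isolated eigenvalues of finite multiplicity. We choose $\delta$ such that none of them has modulus $2^\kappa,$ and we let $\Pi$ be the real spectral projection associated with $\{|\lambda|>2^\kappa\}.$ Then $\|\cT^k(1-\Pi)\|\le C2^{k\kappa}$ and $\|\cT^{-k}\Pi\|\le C2^{-k\kappa}$ for $k\ge0,$ and \eqref{dicho} follows from \eqref{dyadic}.
\end{proof}

By density, there is a real subspace $\Xi\subset C_{\mathrm c}^\infty(\R)$ whose dimension is the rank of $\Pi$ and such that
\begin{equation}
\label{Xi}
\|(1-\Pi)\xi\|\le\frac1{4M}\|\xi\|, \text{ for any } \xi\in\Xi.
\end{equation}
In particular, $\Pi$ is an isomorphism from $\Xi$ onto the range of $\Pi.$ We shall start at a time $t_\star=2^{-n},$ so small that the elements of $D_{t_\star}\Xi$ are supported in $\{|y|<\frac12\},$ from the radial data
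\begin{equation}
\label{start}
v(t_\star)=V(t_\star)+t_\star^\kappa D_{t_\star}\xi,\qquad \xi\in\Xi,\quad\|\xi\|\le1.
\end{equation}
Fix $\zeta\in C_{\mathrm c}^\infty((-\frac34,\frac34);[0,1])$ equal to $1$ on $[-\frac12,\frac12].$ We set
\[
w=v-V,\qquad z=\zeta w,
\]
and we regard $z$ as a function of $y\in\R.$

\begin{lem}[\textbf{A priori bound}]
\label{lemapri}
There exist $C>0$ and $T_0\in(0,T_1],$ independent of $t_\star,$ with the following property. Let $t_\star\le T\le T_0,$ and let $v$ be a radial admissible solution to \eqref{gauge} on $[t_\star,\infty)$ which satisfies \eqref{start}. If $\|z(t)\|\le t^\kappa$ on $[t_\star,T],$ then
\begin{equation}
\label{H1}
\|w(t)\|_{H^1}\le Ct^{\kappa-\frac12},\qquad \|z(t)\|_{L^\infty}\le Ct^{\frac\gamma2+\delta},\qquad\text{on } [t_\star,T].
\end{equation}
If, in addition, $\Pi(T)z(T)=0$ then $\|z(t)\|\le\frac12t^\kappa$ on $[t_\star,T].$
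\end{lem}

\begin{proof}
The constants below do not depend on $t_\star,$ $T$ or $T_0.$ We have
\begin{equation}
\label{weq}
\vi w_t+\Delta w+\mu w=f(v)-f(V)-R.
\end{equation}
For $|y|\le\frac34,$ we set $\cN=f(v)-f(V)-f'(V)w,$ and we note that $|V|^{m-1}\le C/t.$

\smallskip\noindent
\textbf{Step 1. The mass of $w$.}
As in the proof of Lemma~\ref{lemcomp},
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|w\|^2=\Im\int(f(v)-f(V)-R)\overline w.
\]
Outside $\supp\vphi,$ we have $V=f(V)=R=0$ and $\Im(f(v)\overline v)=0,$ so that the integrand does not contribute. Since $\supp\vphi$ has a finite measure, H\"older's inequality and \eqref{Rbound} give
\[
\frac{\mathrm d}{\mathrm dt}\|w\|^2\le C\|w\|^{m+1}+Ct^{\frac\gamma2-1}\|w\|.
\]
We have $\frac{\gamma(m+1)}2=\gamma-1$ and $\|w(t_\star)\|^2\le Ct_\star^\gamma.$ A comparison with a large multiple of $t^\gamma$ yields
\begin{equation}
\label{massw}
\|w(t)\|^2\le Ct^\gamma\le Ct^{2\kappa-1},
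\end{equation}
where we used $2\kappa-1=\gamma-\frac12+2\delta<\gamma.$

\smallskip\noindent
\textbf{Step 2. The relative energy.}
Let $E_\mu=E-\frac\mu2\|\cdot\|^2$ and
\[
G=-\Delta V-\mu V+f(V)=\vi V_t-R.
\]
The function $G$ is smooth and supported in $\{|y|\le\frac12\}.$ We define
\begin{align*}
\mathcal E&=E_\mu(v)-E_\mu(V)-\langle G,w\rangle\\
&=\frac12\|\nabla w\|^2-\frac\mu2\|w\|^2+\int\Big(F(v)-F(V)-\Re(f(V)\overline w)\Big).
\end{align*}
The last integrand is non-negative by convexity, also at the free boundary of $\vphi$ and beyond it. At time $t_\star,$ it is at most $Ct_\star^{-1}|w|^2,$ by \eqref{elem}. As $\Xi$ has a finite dimension, $\mathcal E(t_\star)\le Ct_\star^{2\kappa-1}.$

Set $\mathcal M=-\Delta w-\mu w+f(v)-f(V),$ so that $v_t=-\vi(G+\mathcal M).$ Since $\vi G=-V_t-\vi R$ and $f'(V)$ is symmetric,
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\big(E_\mu(V)+\langle G,w\rangle\big)
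&=\langle G,v_t\rangle+\langle G_t,w\rangle\\
&=-\langle V_t+\vi R,\mathcal M\rangle+\langle V_t,-\Delta w-\mu w+f'(V)w\rangle\\
&=-\langle V_t,\cN\rangle-\langle\vi R,\mathcal M\rangle.
\end{align*}
In this computation, the equation of $v$ is only tested against smooth functions supported in $\{|y|\le\frac12\},$ where $w=z.$ By \eqref{elem}, \eqref{Vbound} and \eqref{Rbound},
\begin{gather*}
|\langle V_t,\cN\rangle|\le Ct^{-2}\|z\|^2\le Ct^{2\kappa-2},\\
|\langle\vi R,\mathcal M\rangle|\le\|\nabla R\|\,\|\nabla w\|+Ct^{-1}\|R\|\,\|z\|\le Ct^{\kappa-\frac32}\|\nabla w\|+Ct^{2\kappa-2}.
\end{gather*}
Now $E_\mu(v(t))\le E_\mu(v(t_\star)),$ because $v$ is admissible. With \eqref{massw}, we arrive at
\[
\|\nabla w(t)\|^2\le Ct^{2\kappa-1}+C\int_{t_\star}^ts^{\kappa-\frac32}\|\nabla w(s)\|\dd s.
\]
The finite number $\Gamma=\sup_{[t_\star,T]}t^{\frac12-\kappa}\|\nabla w(t)\|$ then satisfies $\Gamma^2\le C+C\Gamma.$ This proves the first estimate in \eqref{H1}. The second one follows from $\|z\|_{L^\infty}^2\le2\|z\|\,\|z_y\|.$

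\smallskip\noindent
\textbf{Step 3. The linearized equation.}
By \eqref{weq}, $z_t=\vi z_{yy}-\vi f'(\Psi)z+g$ on $(t_\star,T)\times\R,$ where $g$ is supported in $\{|y|\le\frac34\}$ and
\[
|g|\le|R|+|\zeta\cN|+|f'(V)-f'(\Psi)|\,|z|+C(|w|+|w_y|).
\]
For $|y|\le\frac12,$ \eqref{elem} and \eqref{H1} give $|\cN|\le Ct^{-1-\frac\gamma2}|z|^2\le Ct^{\delta-1}|z|.$ For $\frac12\le|y|\le\frac34,$ we have $|\cN|\le C|w|.$ The difference $f'(V)-f'(\Psi)$ vanishes for $|y|\le\ell,$ and is at most $C\ell^{-2}=Ct^{2\theta-1}$ elsewhere. Since $2\delta<\theta<\frac14,$ we obtain
\[
\|g(t)\|\le C\big(t^{\nu-1+\theta}+t^{\kappa-1+\delta}+t^{\kappa-1+2\theta}+t^{\kappa-\frac12}\big)\le Ct^{\kappa-1+\delta}.
\]
If $\Pi(T)z(T)=0,$ Duhamel's formula may be written as
\begin{align*}
z(t)=\cS(t,t_\star)(1-\Pi(t_\star))z(t_\star)&+\int_{t_\star}^t\cS(t,s)(1-\Pi(s))g(s)\dd s\\
&-\int_t^T\cS(t,s)\Pi(s)g(s)\dd s.
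\end{align*}
By \eqref{dyadic}, $(1-\Pi(t_\star))z(t_\star)=t_\star^\kappa D_{t_\star}(1-\Pi)\xi.$ So \eqref{dicho} and \eqref{Xi} give $\|z(t)\|\le\big(\frac14+CT_0^\delta\big)t^\kappa,$ and it suffices to take $T_0$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmloc}]
Fix a small $t_\star=2^{-n}<T_0.$ For $\beta>0,$ we solve \eqref{gauge} with $f_\beta$ in place of $f$ and with the datum \eqref{start}. The solution is radial, by uniqueness. Let $z_{\beta,\xi}$ be the corresponding function $z,$ and for $T\in[t_\star,T_0],$ set
\[
n_\beta(\xi,T)=\max_{t_\star\le t\le T}t^{-\kappa}\|z_{\beta,\xi}(t)\|,\qquad G_\beta(\xi,T)=\Pi\cS(1,T)z_{\beta,\xi}(T).
\]
By (a), these maps are continuous. Moreover, $n_\beta(\xi,T)\ge n_\beta(\xi,t_\star)=\|\xi\|.$

If $\beta$ is small, there is no $(\xi,T)$ with $G_\beta(\xi,T)=0$ and $n_\beta(\xi,T)=1.$ Otherwise, we could pass to the limit along a sequence $\beta\searrow0,$ by Lemma~\ref{lemcomp} and the compactness of the set of parameters. This would give an admissible solution with $\Pi(T)z(T)=0$ and $\max_{[t_\star,T]}t^{-\kappa}\|z(t)\|=1,$ in contradiction with Lemma~\ref{lemapri}.

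We apply (c) to $G_\beta$ on the set $\{n_\beta<1\}\subset\Xi\times[t_\star,T_0].$ Its slice at $T=t_\star$ is the open unit ball of $\Xi.$ By \eqref{dyadic}, $G_\beta(\xi,t_\star)=t_\star^\kappa\cT^n\Pi\xi$ is an isomorphism onto the range of $\Pi,$ so that the degree is $\pm1.$ Hence the slice at $T=T_0$ is not empty. (If $\Xi=\{0\}$ then $G_\beta\equiv0,$ and this follows from the continuity of $n_\beta$ alone.)

Letting $\beta\searrow0,$ we obtain an admissible solution $v_n$ on $[2^{-n},\infty)$ which satisfies \eqref{start} and $\|z(t)\|\le t^\kappa$ on $[2^{-n},T_0].$ By Lemma~\ref{lemapri}, it also satisfies \eqref{H1}. By Lemma~\ref{lemapp} and \eqref{start}, $v_n(2^{-n})\to u_0$ in $X.$ We apply Lemma~\ref{lemcomp} to $v_n(2^{-n}+\cdot).$ The limit is an admissible solution $v$ with $v(0)=u_0,$ for which $\|z(t)\|\le t^\kappa$ and \eqref{H1} hold on $(0,T_0).$ Since $V=\Psi$ for $|y|\le\sqrt t,$ the function $u=e^{-\vi\mu t}v$ satisfies \eqref{close}.

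Finally, let $\Omega=\T.$ For $|y|\le\frac12,$ \eqref{Vbound} and \eqref{H1} give $|w|\le Ct^\delta|V|.$ Elsewhere, $V=1$ and $|w|\le C\|w\|_{H^1}\le Ct^{\kappa-\frac12}.$ So $u(t)$ has no zero for small $t>0.$ The convergence of $u(t)$ to $u_0$ in $H^1(\T)$ comes from \eqref{H1} and Lemma~\ref{lemapp}.
\end{proof}

\section{Existence and non-uniqueness: the proofs}
\label{secproofmain}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Let $\eps$ and $\alpha^\pm$ be given by Theorem~\ref{thmtwo}. Multiplying one of the two profiles by a constant of modulus $1,$ we obtain self-similar solutions $\Psi^+$ and $\Psi^-$ with the same trace $c_0|y|^\sigma,$ where $c_0\neq0.$ Choose $u_0$ as in \eqref{datum}. Its support is compact, and it is of class $C^{1,1}$ because $\Re(\sigma)=\gamma\ge2.$

Theorem~\ref{thmloc}, applied to $\Psi^+$ and to $\Psi^-,$ gives two admissible solutions $u^\pm$ with the same datum $u_0.$ Since $\alpha^+\neq\alpha^-,$ we have by \eqref{Psi}
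\[
\int_{|y|<\sqrt t}\big(|\Psi^+(t)|-|\Psi^-(t)|\big)^2\dd y=C_0t^{2\nu}, \text{ with } C_0>0.
\]
Together with \eqref{close}, this proves \eqref{differ} for a small $T.$

The equation is invariant under $u\mapsto\lambda^\gamma u(t/\lambda^2,x/\lambda).$ As $\lambda\searrow0,$ the support of the rescaled datum shrinks to a point, and its $H^2$ norm is $O(\lambda^{\gamma-2+\frac N2}).$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmper}]
It suffices to treat $N=1,$ the solutions being then taken independent of the other variables. The previous proof gives $u_0$ and $u^\pm$ on $\T.$ By \eqref{datum}, $u_0$ is of class $C^k$ for any $k<\gamma.$

Let $u$ be one of the two solutions, and let $0<t_1<T.$ Since $u\in C(L^2)\cap L^\infty(H^1),$ it is continuous on $[t_1,T]\times\T,$ and it has no zero there. So we may modify $f$ outside a compact annulus in such a way that (a) applies. Hence $u\in C([t_1,T];H^1(\T))$ and $E(u)$ is constant on $[t_1,T].$ We conclude by letting $t_1\searrow0,$ since $u(t_1)\to u_0$ in $H^1(\T).$
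\end{proof}

\end{document}
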